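\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ha}{\frac{\alpha}{2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{The Li-Yau Inequality, Heat Semigroup and the Conical K\"ahler-Ricci Flow.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chen and Wang's parabolic Schauder estimate for conical
K\"ahler metrics, and of their short time existence theorem for the conical
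K\"ahler-Ricci flow, the latter with no loss of H\"older exponent. Their heat kernel
estimates are replaced by one bound for the heat semigroup, which comes from the Li-Yau
inequality on smooth manifolds and an elementary lemma in one complex variable.
\end{abstract}

\section{Introduction.}

Let $M$ be a compact K\"ahler manifold of complex dimension $n$, and let $D\subset M$ be
a smooth divisor, cut out by a holomorphic section $S$ of a line bundle $L$. Throughout
we fix
\[
0<\beta<1,\qquad 0<\alpha<\alpha_\beta:=\min\Big\{1,\frac1\beta-1\Big\}.
\]
In order to deform K\"ahler-Einstein metrics with cone angle $2\pi\beta$ along $D$,
Donaldson \cite{Don} proved a Schauder estimate for $\ddb u$ by analysing the Green
function of the flat cone. Chen and Wang \cite{CW} proved the parabolic counterpart and
deduced that the K\"ahler-Ricci flow can be run for a short time without destroying the
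cone singularity. Their argument is a long study of the heat kernel through the formulas
of Weber and Carslaw. Our purpose is to prove both of their theorems briefly.

Several other approaches exist. Guo and Song \cite{GS1,GS2} obtained the elliptic and
parabolic estimates, and the short time existence, by a perturbation method. Gui-Yin
\cite{GY} and de Borbon-Edwards \cite{dBE} gave further proofs of the elliptic estimate.
Microlocal methods are used by Jeffres-Mazzeo-Rubinstein \cite{JMR} and Bahuaud-Vertman
\cite{BV}. For the flow on surfaces see Yin \cite{Yin} and Mazzeo-Rubinstein-Sesum
\cite{MRS}.

We start with the class of metrics. The function spaces are those of \cite{Don,CW}, and
are recalled in Section \ref{s:setup}.

\begin{defi}
An $(\alpha,\beta)$ metric is a current $\omega=\omega'+\ddb\psi$, with $\omega'$ a
smooth K\"ahler form and $\psi\in C^{2,\alpha,\beta}$, which is positive definite on
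$M\setminus D$ and, in small holomorphic charts where $D=\{z_1=0\}$, is uniformly
equivalent to
\[
|z_1|^{2\beta-2}\,i\,dz_1\wedge d\bar z_1+\sum_{k\ge2}i\,dz_k\wedge d\bar z_k .
\]
\end{defi}

For $\mu\in\R$, the conical K\"ahler-Ricci flow is the following equation of currents on
$M$, in which $\Ric(\omega)=-\ddb\log\omega^n$:
\begin{equation}\label{flow}
\partial_t\omega=\mu\omega-\Ric(\omega)+2\pi(1-\beta)[D],\qquad \omega(0)=\omega_0 .
\end{equation}

\begin{thm}\label{t:flow}
For every $(\alpha,\beta)$ metric $\omega_0$ there are $T_0>0$ and a solution
$\omega(t)$, $t\in[0,T_0]$, of \eqref{flow} with the following properties.
\begin{itemize}
\item $\omega(t)$ is a $C^{\alpha,\ha,\beta}[0,T_0]$ family of $(\alpha,\beta)$ metrics.
More precisely $\omega(t)=\omega'(t)+\ddb\psi(t)$, where
$\psi\in C^{2+\alpha,1+\ha,\beta}[0,T_0]$ and $\omega'(t)$ is a smooth family of smooth
K\"ahler forms. If $\mu[\omega_0]=2\pi(c_1(M)-(1-\beta)c_1(L))$, then $\omega'(t)$ is
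independent of $t$.
\item $\omega(t)$ is smooth on $(M\setminus D)\times(0,T_0]$. It is smooth on
$(M\setminus D)\times[0,T_0]$ if $\omega_0$ is smooth on $M\setminus D$.
\item For every $0<\hat\alpha\le\alpha$, it is the only solution among
$C^{\hat\alpha,\frac{\hat\alpha}2,\beta}[0,T_0]$ families of metrics.
\end{itemize}
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.2]{CW}, where $\mu=\beta$ and the solution has a strictly
smaller H\"older exponent than $\omega_0$. Smoothness at $t=0$, as stated there,
presupposes that $\omega_0$ is smooth off $D$.
\end{rmk}

Theorem \ref{t:flow} reduces to a statement about potentials, whose case $\kappa=0$
contains \cite[Theorem 1.7]{CW}.

\begin{thm}\label{t:pot}
Let $\omega_0$ be an $(\alpha,\beta)$ metric, let $f\in C^{\alpha,\ha,\beta}[0,T]$, and
let $\kappa(t)$ be a smooth family of smooth real $(1,1)$ forms with $\kappa(0)=0$. For
some $0<T_0\le T$ the equation
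\begin{equation}\label{MA}
\partial_t\phi=\log\frac{(\omega_0+\kappa+\ddb\phi)^n}{\omega_0^n}+\mu\phi+f,
\qquad\phi(0)=0,
\end{equation}
has a solution in $C^{2+\alpha,1+\ha,\beta}[0,T_0]$. It is unique in
$C^{2+\hat\alpha,1+\frac{\hat\alpha}2,\beta}[0,T_0]$ for every $0<\hat\alpha\le\alpha$.
\end{thm}

The substance lies in the linear theorem, which contains \cite[Theorem 1.8]{CW}. We
write $\Delta_au=\tr_a\ddb u$.

\begin{thm}\label{t:lin}
Let $0<T<\infty$ and let $a(t)$ be a $C^{\alpha,\ha,\beta}[0,T]$ family of
$(\alpha,\beta)$ metrics. For every $v\in C^{\alpha,\beta}[0,T]$ the equation
\[
\partial_tu=\Delta_{a(t)}u+v,\qquad u(0)=0,
\]
has a unique solution $u\in C^{2,\alpha,\beta}[0,T]$, and
\begin{equation}\label{S1}
\|u\|_{2,\alpha}+\|\ddb u\|_{\alpha,\ha}\le C_a\|v\|_\alpha .
\end{equation}
If $v\in C^{\alpha,\ha,\beta}[0,T]$, then also
\begin{equation}\label{S2}
\|u\|_{2+\alpha,1+\ha}\le C_a\|v\|_{\alpha,\ha}.
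\end{equation}
\end{thm}

Theorem \ref{t:lin} in turn rests on one estimate for the heat semigroup $P_t$ of the
flat cone $X$. The sets $\fT_1$ and $\fT_2$ of first and second order operators are
listed in \eqref{ops}.

\begin{thm}\label{t:heat}
Let $0<\gamma<\alpha_\beta$, $j\in\{1,2\}$ and $\fD\in\fT_j$. There is
$C=C(n,\alpha,\beta,\gamma)$ such that for all $f\in C^\alpha(X)$ and $t>0$,
\[
|\fD P_tf|_0+t^{\frac\gamma2}[\fD P_tf]_\gamma+t\,|\partial_t\fD P_tf|_0
\le C\,t^{\frac{\alpha-j}2}[f]_\alpha .
\]
\end{thm}

The reason for Theorem \ref{t:heat} is as follows. The Li-Yau inequality bounds all
derivatives of $P_tf$ in time and along the singular set. The heat equation then bounds
the Laplacian on each transverse two-dimensional cone. What remains is a Poisson
equation in the plane.

The closest earlier work is that of Guo and Song \cite{GS1,GS2}, and three ideas are
theirs: smoothing the cone with nonnegative Ricci curvature in order to use the
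Cheng-Yau and Li-Yau estimates, differentiating along the singular set, and using the
logarithmic potential on transverse slices. They apply these ideas to solutions of
Dirichlet problems on a dyadic sequence of balls or cylinders. This calls for boundary
barriers, for a change of centre when the radius reaches the distance to $D$, and for
separate arguments for tangential and mixed derivatives. The initial time and existence
for variable coefficients are further steps.

We apply the same ideas to the single function $P_1f$ on the whole cone. Scaling and one
integral in $t$ then estimate all the required derivatives together, up to $t=0$, and
one Neumann series gives existence and the estimate on $M$ at once. Thus we need no
kernel formula, boundary value problem, $L^2$ theory or continuity method, and no case
distinction on $\beta$. We do not recover the pointwise kernel bounds that serve as a
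tool in \cite{CW}, nor the results of \cite{GS1,GS2} on Dini data and normal crossings.

The remaining devices are borrowed from the theory without cone singularities. Deriving
Schauder estimates from bounds on a semigroup is the method of Da Prato and Lunardi
\cite{DL}; see also \cite{LR}. Estimates with data H\"older only in space go back to
Brandt \cite{Br} and Knerr \cite{Kn}. Patching local solution operators is classical
\cite[Chapter IV]{LSU}, and so is the contraction in Section \ref{s:nonlin}
\cite[Chapter 8]{Lu}. No analytic result about singular metrics is quoted in the proofs.

\[
\begin{array}{ccccccccc}
\text{P\ref{p:semi}}&\to&\text{T\ref{t:heat}}&\to&\text{P\ref{p:duh}}&\to&
\text{T\ref{t:lin}}&\to&\text{T\ref{t:pot}}\ \to\ \text{T\ref{t:flow}}\\
&&\uparrow&&&&\uparrow&&\\
&&\text{L\ref{l:plane}}&&&&\text{L\ref{l:freeze}}&&
\end{array}
\]
\begin{center}
Figure 1: the main implications (L: lemma, P: proposition, T: theorem).
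\end{center}

Organization: Section \ref{s:setup} fixes the notation. The proof then has three parts.
\begin{enumerate}
\item Section \ref{s:nonlin} deduces Theorems \ref{t:flow} and \ref{t:pot} from Theorem
\ref{t:lin}.
\item Sections \ref{s:semi} and \ref{s:duh} construct $P_t$ and deduce Theorem
\ref{t:lin} from Theorem \ref{t:heat}.
\item Section \ref{s:heat} proves Theorem \ref{t:heat}.
\end{enumerate}
The appendix contains the maximum principle behind all the uniqueness statements.

\section{The local model, the norms and a more general statement.}\label{s:setup}

Put $m=2n-2$ and $X=\R^2\times\R^m$, with points $x=(re^{i\theta},s)$, and let
$X^*=\{r>0\}$. The flat cone metric $g=dr^2+\beta^2r^2d\theta^2+ds^2$ is uniformly
equivalent to the Euclidean one. Its Laplacian is
\[
\Delta=\Delta_\beta+\sum_k\partial_{s_k}^2,\qquad
\Delta_\beta=\partial_r^2+r^{-1}\partial_r+\beta^{-2}r^{-2}\partial_\theta^2 .
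\]
The operators to be estimated are
\begin{equation}\label{ops}
\begin{aligned}
\fT_1&=\{\partial_r,\ r^{-1}\partial_\theta,\ \partial_{s_1},\dots,\partial_{s_m}\},\\
\fT_2&=\{\Delta_\beta\}\cup\{\fd\,\partial_{s_k}:\ \fd\in\fT_1,\ 1\le k\le m\}.
\end{aligned}
\end{equation}
We write $|\cdot|_0$ for the supremum norm and $[\,\cdot\,]_\alpha$ for the Euclidean
H\"older seminorm. The space $C^\alpha(X)$ has the norm
$|\cdot|_\alpha=|\cdot|_0+[\,\cdot\,]_\alpha$. A H\"older function on $X^*$ is
identified with its continuous extension to $X$.

A holomorphic chart of $M$ in which $D=\{z_1=0\}$ is identified with a subset of $X$ by
$z_1=r^{1/\beta}e^{i\theta}$ and $s=(z_2,\dots,z_n)$. The \emph{coefficients} of a form
always refer to the coframe
\[
e^1=\beta r\,dz_1/z_1=dr+i\beta r\,d\theta,\qquad dz_2,\ \dots,\ dz_n
\]
and its conjugate. The vector dual to $e^1$ is
$\mathfrak a=\frac12(\partial_r-\frac{i}{\beta r}\partial_\theta)$. The coefficients of
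$\partial\bar\partial u$ are $\frac14\Delta_\beta u$, $\mathfrak au_{\bar k}$,
$\bar{\mathfrak a}u_k$ and $u_{j\bar k}$ for $j,k\ge2$. They are constant linear
combinations of the $\fD u$, $\fD\in\fT_2$.

In a chart disjoint from $D$ we use the \emph{Euclidean model} instead. There
$X=X^*=\R^{2n}$, the coframe is $dz_1,\dots,dz_n$, $\Delta$ is the usual Laplacian,
$\fT_j$ consists of the partial derivatives of order $j$, and $P_t$ is convolution with
the Gaussian. In this model Theorem \ref{t:heat} is immediate by scaling, since the
derivatives of the Gaussian have integral zero.

For functions on $M$ we define $|\cdot|_\alpha$ by the distance $d$ of a fixed conical
metric. In the charts above, $d$ is locally equivalent to the distance of $X$. For forms
we sum the norms of the coefficients over a finite atlas of slightly shrunken charts.
Smooth functions on $M$ are Lipschitz for $d$, and
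$dz_1=\beta^{-1}r^{1/\beta-1}e^{i\theta}e^1$. As $\alpha<\alpha_\beta$, it follows that
\begin{equation}\label{smooth}
\begin{gathered}
\text{smooth forms on $M$ have $C^\alpha$ coefficients, and}\\
\text{those involving $e^1$ or $\bar e^1$ vanish on $D$.}
\end{gathered}
\end{equation}
Under a change of chart $z_1$ becomes $hz_1$ with $h\ne0$, and $e^1$ becomes
$|h|^\beta(e^1+\beta r\,dh/h)$. So by \eqref{smooth} different atlases give equivalent
norms.

\begin{defi}
The space $C^{2,\alpha,\beta}$ has the norm $|u|_0+|du|_0+|\ddb u|_\alpha$. On
$M\times[0,T]$ let $\|\cdot\|_0$ be the supremum norm, and put
\begin{align*}
\|v\|_\alpha&=\sup_t|v(t)|_\alpha,\qquad
\|v\|_{\alpha,\ha}=\|v\|_\alpha+\sup_{t\ne t'}\frac{|v(t)-v(t')|_0}{|t-t'|^{\alpha/2}},\\
\|u\|_{2,\alpha}&=\|u\|_0+\|du\|_0+\|\ddb u\|_\alpha+\|\partial_tu\|_\alpha,\\
\|u\|_{2+\alpha,1+\ha}&=\|u\|_0+\|du\|_0+\|\ddb u\|_{\alpha,\ha}
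+\|\partial_tu\|_{\alpha,\ha}.
\end{align*}
These norms define $C^{\alpha,\beta}[0,T]$, $C^{\alpha,\ha,\beta}[0,T]$,
$C^{2,\alpha,\beta}[0,T]$ and $C^{2+\alpha,1+\ha,\beta}[0,T]$. Here $v$, $u$,
$\partial_tu$ and the coefficients of $\ddb u$ are required to be continuous. A family
$a(t)$ of $(\alpha,\beta)$ metrics is $C^{\alpha,\ha,\beta}[0,T]$ if
$\|a\|_{\alpha,\ha}<\infty$.
\end{defi}

The norms in \cite{CW} carry weights near the boundaries of the charts, and are
equivalent to these because $M$ is compact. The families of metrics considered there
satisfy our definition.

Derivatives in the norms are taken on $M\setminus D$, as distributions. By ordinary
elliptic regularity, $u$ is $C^2$ on $M\setminus D$ as soon as $\ddb u$ is H\"older. For
$u\in C^{2,\alpha,\beta}$ the current $\ddb u$ on $M$ has no further part on $D$,
because the boundary terms in Stokes' formula on $\{r>\delta\}$ are $O(\delta)$.

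\begin{lem}\label{l:freeze}
Let $a(t)$ be as in Theorem \ref{t:lin}, and let $q=(p,t_0)\in M\times[0,T]$. There is a
chart centred at $p$ in which
\[
\Delta_{a(t)}=\Delta+\sum_{\fD\in\fT_2}b_{\fD}\,\fD,\qquad
\|b_\fD\|_{\alpha,\ha}<\infty,\qquad b_\fD(q)=0 .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:freeze}]
If $p\notin D$, a linear change of coordinates suffices. Let $p\in D$, write
$a(t_0)=\omega'+\ddb\psi$, and denote the mean over $\theta$ by $\langle\cdot\rangle$.
We have $\partial_r(r\partial_r\langle\psi\rangle)=r\langle\Delta_\beta\psi\rangle=O(r)$,
and $\partial_r\psi$ is bounded. Hence $\partial_r\langle\psi\rangle=O(r)$. For $k\ge2$,
therefore,
$\langle\mathfrak a\psi_{\bar k}\rangle=\frac12\partial_{\bar k}\partial_r\langle\psi\rangle$
tends to zero as a distribution in $s$ when $r\to0$. It also tends uniformly to the
value of $\mathfrak a\psi_{\bar k}$ on $D$, so this value is zero.

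Together with \eqref{smooth}, this shows that the positive definite coefficient matrix
of $a(t_0)$ at $p$ is block diagonal. Rescaling $z_1$ and changing $z_2,\dots,z_n$
linearly makes the coefficients of $\Delta_a$ at $q$ equal to those of $\Delta$.
\end{proof}

\begin{rmk}
As in \cite[Section 2]{CW}, the components $D_k=\{S_k=0\}$ of $D$ may carry different
angles $2\pi\beta_k$, with $\alpha<\min_k\alpha_{\beta_k}$. One replaces $(1-\beta)[D]$
by $\sum(1-\beta_k)[D_k]$ and $|S|^{2-2\beta}$ by $\prod|S_k|^{2-2\beta_k}$, and
likewise for the curvature terms. Each chart meets at most one component, so the proofs
are unchanged.
\end{rmk}

\section{Proof of Theorems \ref{t:flow} and \ref{t:pot} from Theorem
\ref{t:lin}.}\label{s:nonlin}

\begin{proof}[Proof of Theorem \ref{t:pot}]
Let $T_0\le\min\{T,1\}$ and $\delta=T_0^{\alpha/2}$. The constants below do not depend
on $T_0$. Given $v\in C^{\alpha,\beta}[0,T_0]$, extend it to $[0,1]$ by $v(T_0)$. Solve
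$(\partial_t-\Delta_{\omega_0})u=v$, $u(0)=0$, by Theorem \ref{t:lin}, and let $\cG v$
be the restriction of $u$ to $[0,T_0]$. Since $u$, $\ddb u$ and $\kappa$ vanish at
$t=0$, we have $\|\kappa\|_\alpha\le C\delta$ and, by \eqref{S1},
\begin{equation}\label{small}
\|\ddb\cG v\|_\alpha\le C\|v\|_\alpha,\qquad
\|\ddb\cG v\|_0+\|\cG v\|_\alpha\le C\delta\|v\|_\alpha .
\end{equation}
Put $A_v=\kappa+\ddb\cG v$ and
$Q(A)=\log\frac{(\omega_0+A)^n}{\omega_0^n}-\tr_{\omega_0}A$. Then $\phi=\cG v$ solves
\eqref{MA} exactly when
\[
v=\Psi(v):=f+\mu\,\cG v+\tr_{\omega_0}\kappa+Q(A_v).
\]

On the ball $\|v-f\|_\alpha\le1$ we have $\|A_v\|_\alpha\le C$ and
$\|A_v\|_0\le C\delta$. In particular $\omega_0+A_v\ge\frac12\omega_0$ for small
$\delta$. For two forms $A,A'$ obeying these bounds we have, in terms of coefficient
matrices,
\[
Q(A)-Q(A')=\tr\big(B(A-A')\big),\quad
B=\int_0^1\big(\omega_0+\sigma A+(1-\sigma)A'\big)^{-1}d\sigma-\omega_0^{-1}.
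\]
Here $\|B\|_0\le C\delta$ and $\|B\|_\alpha\le C$, so
\[
\|Q(A)-Q(A')\|_\alpha\le C\delta\|A-A'\|_\alpha+C\|A-A'\|_0 .
\]
Taking $A=A_v$ and $A'=0$ or $A'=A_{v'}$, and using \eqref{small}, we get
\[
\|\Psi(v)-f\|_\alpha\le C\delta,\qquad
\|\Psi(v)-\Psi(v')\|_\alpha\le C\delta\|v-v'\|_\alpha .
\]
For small $T_0$ the map $\Psi$ is thus a contraction of the ball, and its fixed point
gives a solution $\phi\in C^{2,\alpha,\beta}[0,T_0]$. By \eqref{S1},
$\|\ddb\phi\|_{\alpha,\ha}$ is finite. By \eqref{MA}, so is
$\|\partial_t\phi\|_{\alpha,\ha}$.

We prove uniqueness in a larger class. Call a solution \emph{classical} if it is
continuous on $M\times[0,T_0]$, is $C^1$ in time and $C^2$ in space off $D$, and
$\omega_\phi=\omega_0+\kappa+\ddb\phi$ dominates a fixed smooth metric. Solutions in
$C^{2+\hat\alpha,1+\frac{\hat\alpha}2,\beta}[0,T_0]$ are classical. Indeed, the
coefficient matrix of $\omega_\phi$ is continuous and is positive at $t=0$, and by
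\eqref{MA} its determinant stays away from zero. If $\phi_1,\phi_2$ are classical
solutions, then $w=e^{-\mu t}(\phi_1-\phi_2)$ satisfies
\[
\partial_tw=\int_0^1\Delta_{\sigma\omega_{\phi_1}+(1-\sigma)\omega_{\phi_2}}w\,d\sigma,
\qquad w(0)=0 .
\]
Lemma \ref{l:max} gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flow}]
Write $\omega_0=\omega'+\ddb\psi_0$. Choose a smooth volume form $\Omega$ and a smooth
Hermitian metric on $L$, with curvature form $\Theta$, and put
\[
f=\mu\psi_0+\log\frac{|S|^{2-2\beta}\omega_0^n}{\Omega},\qquad
\vartheta=\mu\omega'+(1-\beta)\Theta-\Ric(\Omega).
\]
Locally, the argument of the logarithm is a smooth positive multiple of the determinant
of the coefficients of $\omega_0$. Hence $|f|_\alpha<\infty$. The Poincar\'e-Lelong
formula $\ddb\log|S|^2=2\pi[D]-\Theta$ gives
\begin{equation}\label{PL}
\vartheta+\ddb f=\mu\omega_0-\Ric(\omega_0)+2\pi(1-\beta)[D].
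\end{equation}
Let $\kappa(t)=\big(\int_0^te^{\mu\tau}d\tau\big)\vartheta$, so that
$\partial_t\kappa=\mu\kappa+\vartheta$. Under the cohomological condition in the theorem
$\vartheta$ is exact. In that case we use the $\partial\bar\partial$-lemma to choose
$\Omega$ with $\vartheta=0$.

Let $\omega(t)$ be any $C^{\hat\alpha,\frac{\hat\alpha}2,\beta}$ family of metrics with
$\omega(0)=\omega_0$. Define $\phi$ by the ordinary differential equation
\[
\partial_t\phi=\log(\omega^n/\omega_0^n)+\mu\phi+f,\qquad\phi(0)=0 .
\]
By \eqref{PL}, the current $\omega_\phi=\omega_0+\kappa+\ddb\phi$ satisfies
\[
\partial_t\omega_\phi=\mu\omega_\phi-\Ric(\omega)+2\pi(1-\beta)[D].
\]
So $\omega$ solves \eqref{flow} if and only if
$\partial_t(\omega-\omega_\phi)=\mu(\omega-\omega_\phi)$, that is, if and only if
$\omega=\omega_\phi$. In that case $\phi$ is a classical solution of \eqref{MA}, which
proves uniqueness. Conversely, the solution $\phi$ of Theorem \ref{t:pot} yields a
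solution $\omega_\phi$ of \eqref{flow}, with $\psi=\psi_0+\phi$ and
$\omega'(t)=\omega'+\kappa(t)$. The latter form is K\"ahler if $T_0$ is small.

Smoothness is a local matter away from $D$. On a coordinate ball there,
$\omega(t)=\ddb\Phi$ with $\Phi-\psi$ smooth. By the choice of $f$, equation \eqref{MA}
becomes
\[
\partial_t\Phi=\log\det(\Phi_{j\bar k})+\mu\Phi+(\text{a smooth function}).
\]
The spatial difference quotients of $\Phi$ are bounded. They solve linear uniformly
parabolic equations whose coefficients are bounded in $C^{\alpha,\alpha/2}$. Apply the
classical local Schauder estimates \cite[Chapter IV]{LSU} to them, and then to those of
the successive derivatives of $\Phi$. This shows that $\Phi$ is smooth for $t>0$, and up
to $t=0$ if $\Phi(0)$ is smooth.
\end{proof}

\section{Construction of the heat semigroup.}\label{s:semi}

We use two classical facts about a complete \emph{smooth} Riemannian manifold of
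dimension $N$ with $\Ric\ge0$.

First, its heat kernel satisfies
\begin{equation}\label{moment}
\int p_t(x,y)\,dy=1,\qquad\int p_t(x,y)\,d(x,y)^2\,dy\le2Nt .
\end{equation}
The equality is stochastic completeness \cite{Yau}. For the inequality, the Laplacian
comparison $\Delta d(x,\cdot)^2\le2N$ shows that $d(x,\cdot)^2+2Nt$ is a nonnegative
weak supersolution. It therefore dominates the minimal solution with the same initial
value.

Second, every positive solution of the heat equation for $t>0$ satisfies the Li-Yau
inequality \cite[Theorem 1.3]{LY}:
\[
\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\le\frac N{2t}.
\]
If $w$ is a solution with $|w|\le1$, taking $u=2\pm w$ gives
\begin{equation}\label{LY}
\tfrac13|\nabla w|^2+|\partial_tw|\le\frac{3N}{2t}.
\end{equation}

\begin{prop}\label{p:semi}
For $f\in C^\alpha(X)$ there is a unique bounded smooth solution $u(t)=P_tf$ of
$\partial_tu=\Delta u$ on $X^*\times(0,\infty)$ which tends uniformly to $f$ as $t\to0$.
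The operators $P_t$ form a linear semigroup on $C^\alpha(X)$, compatible with the
dilations $(x,t)\mapsto(\lambda x,\lambda^2t)$. For all $k\ge0$ and all multi-indices
$I$,
\begin{align}
|P_tf-f|_0&\le C\,t^{\ha}[f]_\alpha,\label{P1}\\
|\partial_t^k\partial_s^IP_tf|_0&\le C_{k,I}\,t^{-k-\frac{|I|}2}|f|_0 .\label{P2}
\end{align}
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:semi}]
Round off the vertex by setting
\[
g_\epsilon=dr^2+\varphi_\epsilon(r)^2d\theta^2+ds^2,\qquad
\varphi_\epsilon(r)=\beta r+(1-\beta)\,\epsilon\tanh(r/\epsilon).
\]
The function $\varphi_\epsilon$ is odd and $\varphi_\epsilon'(0)=1$. For $r\ge0$ it is
concave and lies between $\beta r$ and $r$. So $g_\epsilon$ is a smooth complete metric
on $X$ with $\Ric\ge0$, equivalent to the Euclidean metric uniformly in $\epsilon$.
Moreover $g_\epsilon\to g$ in $C^\infty_{loc}(X^*)$.

Let $u_\epsilon$ be the integral of $f$ against the heat kernel of $g_\epsilon$. By
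\eqref{moment} and H\"older's inequality, $|u_\epsilon|\le|f|_0$ and $u_\epsilon$
satisfies \eqref{P1}. The operators $\partial_t$ and $\partial_{s_j}$ send solutions to
solutions. Hence $k+|I|$ applications of \eqref{LY}, each after a further time
$t/(k+|I|)$, show that $u_\epsilon$ satisfies \eqref{P2}. The constants are independent
of $\epsilon$. By interior estimates a subsequence converges in
$C^\infty_{loc}(X^*\times(0,\infty))$ to a solution obeying \eqref{P1} and \eqref{P2}.

By \eqref{LY} this solution is also Lipschitz in $(x,t)$ on $\{t\ge t_0\}$ for each
$t_0>0$. In particular $P_tf\in C^\alpha(X)$. Lemma \ref{l:max} gives uniqueness, which
implies linearity, the semigroup law and the compatibility with dilations.
\end{proof}

\section{H\"older estimates for the Duhamel integral and proof of Theorem
\ref{t:lin}.}\label{s:duh}

In this section we assume Theorem \ref{t:heat}, and constants may depend on $T$. The
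next proposition holds in both the conical and the Euclidean model.

\begin{prop}\label{p:duh}
Let $f$ be continuous with compact support on $X\times[0,T]$, and suppose that
$F(t)=\sup_{\tau\le t}|f(\tau)|_\alpha$ is finite. Then
\[
u(t)=Gf(t):=\int_0^tP_\tau f(t-\tau)\,d\tau
\]
solves $\partial_tu=\Delta u+f$, $u(0)=0$. For $t\le T$ we have
\begin{gather}
|u(t)|_\alpha+\sum_{\fD\in\fT_1}|\fD u(t)|_\alpha+\sum_{\fD\in\fT_2}|\fD u(t)|_0
\le C\int_0^t\tau^{\ha-1}F(t-\tau)\,d\tau,\label{low}\\
\|\fD u\|_{\alpha,\ha;\,X\times[0,t]}\le CF(t)
\qquad\text{for }\fD\in\{1\}\cup\fT_1\cup\fT_2 .\label{top}
\end{gather}
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:duh}]
Use \eqref{P2} with $k=|I|=0$, and Theorem \ref{t:heat} with $\gamma=\alpha$. They show
that the left side of \eqref{low}, with $P_\tau f(t-\tau)$ in place of $u(t)$, is at
most $C\tau^{\ha-1}F(t-\tau)$. (The seminorm of the function itself is bounded by its
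supremum and that of its gradient.) This bound is integrable. So by Fubini's theorem
each $\fD$ passes under the integral sign, and \eqref{low} follows. Integrating the
identity
\[
P_{t-\tau}f(\tau)=f(\tau)+\int_\tau^t\Delta P_{t'-\tau}f(\tau)\,dt'
\]
over $\tau\in[0,t]$ gives $u(t)=\int_0^t(f+\Delta u)(t')\,dt'$.

Now fix $\gamma\in(\alpha,\alpha_\beta)$ and $\fD\in\fT_1\cup\fT_2$. For $h>0$ put
\[
K_h(\tau)=\tau^{\ha-1}\min\{1,(h^2/\tau)^{\frac\gamma2}\},
\qquad\text{so that}\qquad\int_0^\infty K_h(\tau)\,d\tau=Ch^\alpha .
\]
By Theorem \ref{t:heat}, the values of $\fD P_\tau f(t-\tau)$ at two points at distance
$h$ differ by at most $CK_h(\tau)F(t)$. Hence $[\fD u(t)]_\alpha\le CF(t)$. For
$t'=t-h^2\ge0$ we write
\[
\fD u(t)-\fD u(t')=\int_0^{h^2}\fD P_\tau f(t-\tau)\,d\tau
+\int_0^{t'}\fD(P_{\tau+h^2}-P_\tau)f(t'-\tau)\,d\tau .
\]
By Theorem \ref{t:heat}, the first integrand is at most $C\tau^{\ha-1}F(t)$ and the
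second is at most $C\tau^{\ha-1}\min\{1,h^2/\tau\}F(t)$. Both are bounded by
$CK_h(\tau)F(t)$, so $|\fD u(t)-\fD u(t')|_0\le Ch^\alpha F(t)$.

As $F$ is nondecreasing, this proves \eqref{top} for $\fD\ne1$. In particular $\Delta u$
is continuous, and so $\partial_tu=\Delta u+f$. The case $\fD=1$ holds because $u$, its
gradient and $\partial_tu$ are bounded by $CF(t)$.
\end{proof}

To pass to $M$ we take a convex combination of model solutions. The partition of unity
is applied only \emph{after} solving the model equation. Each point may then have its
own chart and its own constant, and no uniformity has to be checked.

\begin{proof}[Proof of Theorem \ref{t:lin}]
Put $\cL=\partial_t-\Delta_{a(t)}$ and $V(t)=\sup_{\tau\le t}|v(\tau)|_\alpha$. For
$q=(p,t_0)\in M\times[0,T]$ take the chart and the coefficients $b_{q,\fD}$ of Lemma
\ref{l:freeze}. Choose $\eta_q\in C^\infty(M)$, supported in the chart and equal to $1$
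near $p$, and set
\[
u_q=\eta_q\,G(\eta_qv).
\]
Extend $u_q$ and its derivatives by zero to $M$. By \eqref{smooth} and the product rule,
$u_q$ satisfies \eqref{low} and \eqref{top} on $M$, with $V$ in place of $F$ and with a
constant $C_q$ independent of $v$. Choose an open neighbourhood $W_q$ of $q$ in
$M\times[0,T]$ on which
\[
\eta_q=1\qquad\text{and}\qquad C_q\sum_{\fD\in\fT_2}|b_{q,\fD}|\le\tfrac12 .
\]
On $W_q$ we have $(\partial_t-\Delta)u_q=v$. Take finitely many $W_q$ covering
$M\times[0,T]$ and a subordinate smooth partition of unity $\chi_q\ge0$. The linear
operator $Rv=\sum_q\chi_qu_q$ satisfies $\cL Rv=v-Ev$, where
\[
Ev=\sum_q\sum_{\fD\in\fT_2}\chi_qb_{q,\fD}\,\fD u_q-\sum_q[\cL,\chi_q]u_q .
\]

By \eqref{smooth}, $[\cL,\chi_q]$ is a combination of $1$ and the operators in $\fT_1$,
with H\"older coefficients. Thus $Ev$ is continuous by \eqref{top}. Estimate \eqref{low}
controls the $C^\alpha$ norm of the second sum and the supremum norm of the first. For
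the seminorm of the first sum, fix $t$, put $B=\chi_qb_{q,\fD}$ and $A=\fD u_q$, and
write
\[
(BA)(x)-(BA)(y)=B(x)\big(A(x)-A(y)\big)+\big(B(x)-B(y)\big)A(y).
\]
The last term is at most $[B]_\alpha|A|_0\,d(x,y)^\alpha$, which is again controlled by
\eqref{low}. By \eqref{top}, the remaining terms add up to at most
\[
\sum_q\chi_q(x,t)\,C_q\sum_\fD|b_{q,\fD}(x,t)|\;V(t)\,d(x,y)^\alpha
\le\tfrac12V(t)\,d(x,y)^\alpha .
\]
Therefore
\[
|Ev(t)|_\alpha\le\tfrac12V(t)+C\int_0^t\tau^{\ha-1}V(t-\tau)\,d\tau .
\]
Give the Banach space $C^{\alpha,\beta}[0,T]$ the equivalent norm
$\sup_te^{-\lambda t}|v(t)|_\alpha$, where $\lambda>0$. The operator norm of $E$ is then
at most
\[
\tfrac12+C\int_0^\infty\tau^{\ha-1}e^{-\lambda\tau}d\tau
=\tfrac12+C\,\Gamma(\tfrac\alpha2)\,\lambda^{-\ha}.
\]
This is less than $1$ for large $\lambda$. So $1-E$ is invertible, and $u=R(1-E)^{-1}v$
solves $\cL u=v$, $u(0)=0$. By \eqref{top} and the product rule,
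\[
\|u\|_0+\|du\|_0+\|\ddb u\|_{\alpha,\ha}\le C_a\|v\|_\alpha .
\]
The equation $\partial_tu=\tr_a\ddb u+v$ supplies the bounds on $\partial_tu$ in both
\eqref{S1} and \eqref{S2}. Uniqueness follows from Lemma \ref{l:max}.
\end{proof}

\section{Behavior near the singular set and proof of Theorem \ref{t:heat}.}\label{s:heat}

The following lemma in the plane accounts for the exponent $\alpha_\beta$. Its first
step is a variant of the one-dimensional estimate in \cite[Section 2.3]{GS1}.

\begin{lem}\label{l:plane}
Let $0<\gamma<\alpha_\beta$ and $\fd\in\{\partial_r,r^{-1}\partial_\theta\}$. If $w$ is
smooth on $\R^2\setminus\{0\}$, and $w$ and $\Delta_\beta w$ are bounded, then
\[
|\fd w|_0+[\fd w]_\gamma\le C(\beta,\gamma)\big(|w|_0+|\Delta_\beta w|_0\big).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:plane}]
Assume $|w|_0+|\Delta_\beta w|_0\le1$, and put $\sigma=\beta(1+\gamma)$. The condition
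$\gamma<\alpha_\beta$ says exactly that $\sigma<\min\{1,2\beta\}$. In the holomorphic
coordinate $z=r^{1/\beta}e^{i\theta}$ we have
\[
H:=4w_{z\bar z}=\beta^2|z|^{2\beta-2}\Delta_\beta w,
\]
so $|H|\le|z|^{\sigma-2}$ on the unit disc. Consider the logarithmic potential
\[
U(z)=\frac1{2\pi}\int_{|y|<1}\log|1-z/y|\;H(y)\,dA(y).
\]
The substitution $y=z\xi$ gives
\[
|U(z)|\le\frac{|z|^\sigma}{2\pi}\int_{\mathbb C}
\big|\log|1-1/\xi|\big|\,|\xi|^{\sigma-2}\,dA(\xi)=C|z|^\sigma,
\]
and the integral converges because $0<\sigma<1$. The function $w-U$ is bounded and
harmonic on the punctured disc, so it extends harmonically over $0$. If $w_0$ is its
value there, then $|w_0|\le C$ and $|w-U-w_0|\le C|z|$. Since
$|z|^\sigma=r^{1+\gamma}$, we obtain
\begin{equation}\label{decay}
|w-w_0|\le C\min\{r,1\}^{1+\gamma}\qquad\text{on }\R^2\setminus\{0\}.
\end{equation}

Return to the coordinate $x=re^{i\theta}$, and put $\rho=\rho(x)=\frac12\min\{|x|,1\}$.
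Dilation by $1/\rho$ takes $B_\rho(x)$ to a unit disc at distance at least $1$ from the
origin. On such discs $\Delta_\beta$ is uniformly elliptic, and $\Delta_\beta$ and $\fd$
have uniformly smooth coefficients. So the ordinary interior estimate
\[
|v|_{C^{1,\gamma}(B_{1/2})}\le C\big(|v|_{0,B_1}+|\Delta_\beta v|_{0,B_1}\big)
\]
holds there with a uniform constant, by \cite[Theorem 9.11]{GT} and the Sobolev
embedding. Applying it to $w-w_0$ and using \eqref{decay}, we find
\[
\rho\,|\fd w(x)|+\rho^{1+\gamma}[\fd w]_{\gamma,B_{\rho/2}(x)}
\le C(\rho^{1+\gamma}+\rho^2)\le C\rho^{1+\gamma}.
\]
Thus $|\fd w(x)|\le C\rho(x)^\gamma$ and $[\fd w]_{\gamma,B_{\rho/2}(x)}\le C$. Now let
$0<|y|\le|x|$. If $|x-y|<\rho(x)/2$, the second bound applies. Otherwise the first gives
$|\fd w(x)|+|\fd w(y)|\le C\rho(x)^\gamma\le C|x-y|^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heat}]
We first work at $t=1$. Let $w=\partial_t^k\partial_s^IP_tf|_{t=1}$. On solutions we
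have $\Delta_\beta=\partial_t-\sum_l\partial_{s_l}^2$, so \eqref{P2} gives
\[
|w|_0+|\Delta_\beta w|_0\le C_{k,I}|f|_0 .
\]
Let $\fd\in\{\partial_r,r^{-1}\partial_\theta\}$. By Lemma \ref{l:plane}, $\fd w$ is
bounded and $\gamma$-H\"older on each slice $\{s=\text{const}\}$, uniformly in $s$. The
same argument applied to $\partial_{s_l}w$ bounds
$\partial_{s_l}\fd w=\fd\,\partial_{s_l}w$, so $\fd w$ is Lipschitz in $s$. Also $w$ is
Lipschitz, since its gradient is bounded. Hence on $X$
\begin{equation}\label{one}
|w|_\gamma+|\fd w|_\gamma\le C_{k,I}|f|_0 .
\end{equation}

Let $\nu(u)$ be one of the three seminorms $|\fD u|_0$, $[\fD u]_\gamma$,
$|\fD\Delta u|_0$. Under dilations they are homogeneous of degree $\ell=j$, $j+\gamma$,
$j+2$ respectively. By \eqref{ops} and the heat equation, $\fD P_1f$ and
$\fD\Delta P_1f$ are linear combinations of functions of the form $w$ and $\fd w$. So
\eqref{one} gives $\nu(P_1f)\le C|f|_0$, and by scaling
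\begin{equation}\label{sup}
\nu(P_tf)\le C\,t^{-\frac\ell2}|f|_0\qquad\text{for all }t>0 .
\end{equation}

Finally put $t_k=2^kt$. The semigroup law gives
\[
P_tf=\sum_{k=0}^{K-1}P_{t_k}(f-P_{t_k}f)+P_{t_K}f .
\]
Apply \eqref{sup} and \eqref{P1}, and let $K\to\infty$. Since $\ell\ge1>\alpha$,
\[
\nu(P_tf)\le C\sum_{k\ge0}t_k^{\frac{\alpha-\ell}2}[f]_\alpha
\le C\,t^{\frac{\alpha-\ell}2}[f]_\alpha .
\]
As $\partial_t\fD P_tf=\fD\Delta P_tf$, these are the three bounds claimed.
\end{proof}

\section{Appendix: a maximum principle.}

The idea of pushing the maximum off the divisor with a barrier is due to Jeffres
\cite{Je}. The logarithmic barrier is the one used in \cite{GS1}.

\begin{lem}\label{l:max}
Consider either of the following situations.
\begin{enumerate}
\item $Y=X^*$ and $\mathcal A=\Delta$.
\item $Y=M\setminus D$, and $\mathcal A$ is an operator $\Delta_{a(t)}$ or an average of
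such operators, where all the metrics dominate a fixed smooth metric on $M$.
\end{enumerate}
Let $w$ be bounded and continuous on $Y\times(0,T]$, $C^1$ in time and $C^2$ in space.
If $\partial_tw=\mathcal Aw$, and $w\to0$ uniformly as $t\to0$, then $w=0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:max}]
In the first case let $B=\log r-r^2-|s|^2$. In the second let $B=\log|S|^2$, normalized
so that $|S|\le1$. In both cases $B\le0$, the sets $\{B\ge-c\}$ are compact in $Y$, and
$\mathcal AB\ge-K$ for a constant $K\ge0$. In the second case the last bound holds
because $\ddb B=-\Theta$ extends smoothly to $M$.

For $\delta>0$ the function $w_\delta=w+\delta(B-(K+1)t)$ satisfies
$(\partial_t-\mathcal A)w_\delta<0$. If it were positive somewhere, it would attain its
maximum at a point of $Y\times(0,T]$, and there $(\partial_t-\mathcal A)w_\delta\ge0$.
So $w_\delta\le0$. Letting $\delta\to0$ gives $w\le0$, and the same applies to $-w$.
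\end{proof}

\end{document}
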